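# Lattice-orderable fields, and Archimedean and Dedekind complete lattice orders on $\mathbb C$

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Bao–Zhang recently constructed lattice orders on the complex field. Their orders are non-Archimedean. We show that $\mathbb C$ has Archimedean lattice orders, and even Dedekind complete ones. There are $2^{\mathfrak c}$ pairwise non-isomorphic rigid orders of each kind. We also determine all lattice-orderable fields: they are the fields of characteristic $0$ that are formally real or not algebraic over $\mathbb Q$. The classification extends to division rings of finite dimension over their centre. In particular, the real quaternions are lattice-orderable.

## 1. Introduction

Rings are associative with $1\ne0$, "ordered field" means totally ordered field, and $\mathfrak c=|\mathbb C|$.

A *lattice order* on a ring $A$ is a translation-invariant partial order that is a lattice and whose cone $P=\{x:x\ge0\}$ satisfies $PP\subseteq P$. Such an order is:

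- *Archimedean* if $nx\le y$ for all integers $n\ge1$ implies $x\le0$;
- *Dedekind complete* if every nonempty set that is bounded above has a supremum;
- *rigid* if the identity is the only ring automorphism $\sigma$ with $\sigma P=P$.

Two orders are *isomorphic* if a ring automorphism carries one cone onto the other. We write $P^\times$ for the set of elements of $P$ having an inverse in $P$.

If $A$ is an algebra over an ordered field $F$, an *$F$-lattice order* is a lattice order with $F_{\ge0}P\subseteq P$. A *positive $F$-basis* is a vector space basis that contains $1$ and has nonnegative structure constants. The coordinatewise order of such a basis is an $F$-lattice order. It is Archimedean if $F$ is Archimedean. It is Dedekind complete if $F\cong\mathbb R$: the coordinatewise supremum of a set lies between a member and an upper bound of the set, so it has finite support.

### Previous results

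Birkhoff and Pierce [BP] showed that the usual real algebra $\mathbb C$ has no $\mathbb R$-lattice order, and asked whether the ring $\mathbb C$ has any lattice order. Wilson [W] constructed non-total lattice orders on $\mathbb R$. Schwartz [S] studied lattice-ordered fields algebraic over an ordered subfield, and showed that a lattice-orderable number field is formally real.

Schwartz and Yang [SY] settled the weaker existence problem for *directed* ring orders. A field has one exactly when it has characteristic $0$ and is formally real or not algebraic over $\mathbb Q$.

The Birkhoff–Pierce question was answered independently in two papers of 2026.

- He [He] constructed a positive $\mathbb Q$-basis of the countable field $\overline{\mathbb Q(t)}$, and passed to $\mathbb C$ by an ultrapower.
- Bao and Zhang [BZ] constructed $2^{\mathfrak c}$ lattice cones on $\mathbb C$ with $P^\times=\mathbb Q_{>0}$ and $0\vee(\pm i)=(t\pm i)/2$. Their count is of subsets, not isomorphism classes. Their method requires a $\mathbb Q$-valued valuation and a compatible system of all rational powers of a transcendental element $t$.

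Neither construction gives an Archimedean order on $\mathbb C$. The first contains an ultrapower of $\mathbb Q$, and in the second $n\le t^2$ for all integers $n$. The two constructions give non-isomorphic orders [BZ], and Bao [B] gives a Hahn-type example not isomorphic to the Bao–Zhang example. I know of no earlier Archimedean lattice order on $\mathbb C$, and no earlier characterization of lattice-orderable fields.

### New results

**Theorem A.** *Let $F_0$ be any subfield of $\mathbb R$, and let $t\in\mathbb C$ be transcendental over $\mathbb Q$. There are a subfield $F\subseteq\mathbb C$ isomorphic to $F_0$, ordered through that isomorphism, and $2^{\mathfrak c}$ pairwise non-isomorphic lattice orders on $\mathbb C$, each with the following properties.*

1. *It is the coordinatewise order of a positive $F$-basis. Hence it is Archimedean, and it is Dedekind complete if $F_0=\mathbb R$.*
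2. *It is rigid.*
3. *$P\cap F=F_{\ge0}$ and $P^\times=F_{>0}$. The subfields on which the order is total are exactly the subfields of $F$.*
4. *$0\vee i=(t+i)/2$ and $0\vee(-i)=(t-i)/2$, and these two elements have meet $0$.*

For $F_0=\mathbb Q$ this retains every conclusion of the main theorem of [BZ], and adds that the orders are Archimedean, rigid and pairwise non-isomorphic. For $F_0=\mathbb R$ the subfield $F$ is not the usual real line, so there is no conflict with [BP].

**Theorem B.** *Let $D$ be a field, or more generally a division ring of finite dimension over its centre $K$. The following are equivalent.*

1. *$D$ has a lattice order.*
2. *$D$ has an Archimedean lattice order with $1>0$.*
3. *$D$ has characteristic $0$, and either $K$ is not algebraic over $\mathbb Q$ or $D$ is a formally real field.*

*If $K$ has characteristic $0$ and is not algebraic over $\mathbb Q$, then $D$ has exactly $2^{|D|}$ isomorphism classes of Archimedean lattice orders.*

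For example, the $p$-adic fields and the real quaternions have Archimedean lattice orders. Combined with [SY], Theorem B shows that **a field has a lattice order if and only if it has a directed order**.

The existence statements come from the following general theorem.

**Theorem C.** *Let $F$ be an ordered field, $K/F$ a non-algebraic field extension, and $A$ a finite-dimensional $K$-algebra.*

*(a) $A$ has an $F$-lattice order with $P^\times=F_{>0}$.*

*(b) Suppose that*
$$K\text{ is countable}\qquad\text{or}\qquad \operatorname{trdeg}(K/F)=|K|.\tag{$*$}$$
*Then $A$ has $2^{|A|}$ positive $F$-bases whose orders are pairwise non-isomorphic. Each of these orders satisfies $P^\times=F_{>0}$ and has no nontrivial $F$-linear automorphism.*

Condition $(*)$ is automatic for $F=\mathbb Q$. It cannot be omitted in general (Proposition 7).

**Corollary D.** *Let $F$ be a subfield of $\mathbb R$. An extension field $L$ of $F$ has an $F$-lattice order if and only if $L/F$ is not algebraic or $L$ embeds in $\mathbb R$ over $F$. In particular, $\mathbb C$ is the only field extension of $\mathbb R$, up to $\mathbb R$-isomorphism, that has no $\mathbb R$-lattice order.*

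### Method and credit

Building a positive basis in finite layers, one degree at a time, is He's idea for the countable case. Lemma 3 below refines He's finite extension lemma. Leading terms with respect to a valuation are used in [He], [BZ] and, in a related form, [WYZZ]. Well-ordered monoids of rational heights, and coordinate and lexicographic extensions, appear in [BZ].

The main new step is to use a valuation whose rank is as large as the field. Its monomials form a well-ordered monoid of cardinality $|K|$ in which every element has only finitely many factorizations. A transfinite recursion along this monoid can exhaust an uncountable field while meeting only finitely many conditions at each stage. Further conditions make the degree recoverable from the order, which gives non-isomorphism and rigidity.

Theorem C(a) uses a separate, explicit construction. The necessity in Theorem B is a Perron–Frobenius argument in the style of [KR]. For fields, that obstruction goes back to [S] and [SY].

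## 2. Degrees

In Sections 2–5, $F$, $K$ and $A$ are as in Theorem C, and linear algebra is over $F$ unless stated otherwise.

Fix $t\in K$ transcendental over $F$, and a transcendence basis $T\ni t$ of $K/F$. Let $I\subseteq T$ contain $t$, and well-order $I$ with $t$ first. The set $I$ will be specified in each application.

Let $\Gamma=\mathbb Q^{(I)}$ be the group of finitely supported functions $I\to\mathbb Q$. Order it by calling an element positive when its last nonzero coordinate is positive. Put
$$S=\mathbb N_0^{(I)}\subseteq\Gamma,\qquad m_s=\prod_{y\in I}y^{s(y)}\in K\quad(s\in S).$$
Then $m_rm_s=m_{r+s}$. The monoid $S$ has the following properties.

**(S1)** $S$ is well ordered with least element $0$, and every element of $\Gamma$ is smaller than some element of $S$. Indeed, the order on $S$ is the standard realization of the ordinal power $\omega^I$.

**(S2)** Each $s\in S$ can be written as $r+r'$, with $r,r'\in S$, in only finitely many ways.

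Let $\tau$ be the least positive element of $S$, so that $m_\tau=t$.

**Lemma 1.** *There is a map $d:A\to\Gamma\cup\{-\infty\}$, equal to $-\infty$ exactly at $0$, such that:*

- *$d(x+y)\le\max\{d(x),d(y)\}$;*
- *$d(xy)\le d(x)+d(y)$, with equality if $x\in K$;*
- *$d(c)=0$ for $c\in F^\times$, and $d(m_s)=s$ for $s\in S$.*

*Proof.* Let $F'=F(T\setminus I)$. For a nonzero polynomial in $F'[I]$, let $d$ be the largest $s$ such that $m_s$ occurs in it. Then $-d$ extends to a valuation on $F'(I)=F(T)$ with value group $\mathbb Z^{(I)}$. A valuation extends to any algebraic extension, with values in the divisible hull of its value group [EP, §§3.1–3.2]. This defines $d$ on $K$.

Choose a $K$-basis $a_0=1,a_1,\dots,a_n$ of $A$. Replace each $a_j$ with $j\ge1$ by $ca_j$, where $c\in K^\times$. This multiplies each structure constant of a product $a_ja_k$ with $j,k\ge1$ by $c$ or $c^2$. Taking $d(c)$ sufficiently negative, we may assume that all structure constants have degree at most $0$. Then
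$$d\Big(\sum_j x_ja_j\Big)=\max_j d(x_j)\qquad(x_j\in K)$$
has the required properties. ∎

Put
$$A_{<s}=\{x:d(x)<s\},\qquad M_s=m_s+A_{<s},\qquad H=\bigcup_{s\in S}F_{>0}M_s .$$
Each $A_{<s}$ is a subspace. The elements of $M_s$ have degree $s$, and we call them *monic*. Lemma 1 gives
$$M_rM_s\subseteq M_{r+s},\qquad HH\subseteq H,\qquad H+H\subseteq H,\qquad 0\notin H.\tag{1}$$
In particular, $d(xy)=d(x)+d(y)$ for $x,y\in H$, and $H\cap(-H)=\varnothing$.

**Lemma 2.** *Let $P$ be the cone of an $F$-lattice order on $A$ such that*
$$1\in P\subseteq F_{\ge0}\cup\{x\in H:d(x)>0\}.\tag{2}$$
*Then $P\cap F=F_{\ge0}$ and $P^\times=F_{>0}$. Every subfield containing $1$ on which the order is total lies in $F$.*

*Proof.* The first equality is immediate. If $x,y\in P$ and $xy=1$, then $d(x)+d(y)=0$ by (1), so $x,y\in F_{>0}$ by (2). Finally, positive elements of a totally ordered field have positive inverses. ∎

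## 3. Construction of positive bases

**Lemma 3.** *Let $W$ be a subspace of an $F$-vector space, and let $m\notin W$. Let $C\subseteq W$ be linearly independent, with span of infinite codimension in $W$, and fix $c_0\in C$. Let $X\subseteq m+W$ be finite.*

*For every sufficiently large $n$ there are $e_0,\dots,e_n\in m+W$, linearly independent modulo $\operatorname{span}C$, such that each $x\in X$ has the form*
$$x=\sum_{j=0}^n\lambda_je_j+\sum_{c\in C}\mu_cc,\qquad \lambda_0>\lambda_1>\dots>\lambda_n>0,\quad \mu_c\ge0,\quad\mu_{c_0}>0 .$$

*Proof.* For every large $n$ we can choose $w_1,\dots,w_n\in W$, independent modulo $\operatorname{span}C$, and a finite set $C_0\subseteq C$ containing $c_0$, such that each $x\in X$ has the form
$$x=m+\sum_{j=1}^n\alpha_jw_j+\sum_{c\in C_0}\beta_cc .$$
Choose $N\in F_{>0}$ such that all these finitely many coefficients have absolute value less than $N/2$. Put
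$$e_0=m-N\sum_{j=1}^n w_j-N\sum_{c\in C_0}c,\qquad e_j=e_0+4^jNw_j\quad(1\le j\le n).$$
Since $m\notin W$, these vectors are independent modulo $\operatorname{span}C$.

The required expansion holds with
$$\lambda_j=\frac{N+\alpha_j}{4^jN}\quad(j\ge1),\qquad\lambda_0=1-\sum_{j\ge1}\lambda_j,\qquad\mu_c=N+\beta_c\quad(c\in C_0),$$
and $\mu_c=0$ for $c\notin C_0$. For $j\ge1$ we have $\tfrac12 4^{-j}<\lambda_j<\tfrac32 4^{-j}$. These numbers therefore decrease strictly and have sum less than $\tfrac12$. Hence $\lambda_0>\tfrac12>\lambda_1$. ∎

Assume $(*)$, and put $\kappa=|K|=|A|$. If $K$ is countable, take $I=\{t\}$. Otherwise take $I=T$, well ordered in type $\kappa$. In both cases:

**(S3)** $|S|=\kappa$, and each $s\in S$ has fewer than $\kappa$ predecessors in $S$.

In the countable case this holds because $S=\mathbb N_0$. In the uncountable case, all predecessors of $s$ are supported in a single proper initial segment of $I$.

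Let $S'$ be the set of sums of two nonzero elements of $S$. Then $|S'|=\kappa$, $S+S'\subseteq S'$, and $0,\tau\notin S'$.

**Scheduling.** We consider two kinds of tasks. Each task is assigned a level $s\in S'$, and then has a *target* in $M_s$.

- For each $x\in A$ there is a *spanning task*. Any level $s\in S'$ with $s>d(x)$ is allowed, and the target is $m_s+x$.
- For each monic $u$ there is a *multiplier task*. Any level $s\in d(u)+S'$ is allowed, and the target is $m_{s-d(u)}u$.

There are $\kappa$ tasks, and by (S1) each has $\kappa$ allowed levels. Enumerate the tasks in type $\kappa$, and give each in turn an allowed level not used before. Each level then carries at most one target.

**The recursion.** Fix a nonempty finite set $E\subseteq M_\tau$ such that $\{1\}\cup E$ is linearly independent, for example $E=\{t\}$. Fix also an arbitrary function $\varepsilon:S'\to\{0,1\}$.

By recursion along $S$ we define nonempty finite sets $B_s\subseteq M_s$ such that $\bigcup_{r\le s}B_r$ is linearly independent. Start with $B_0=\{1\}$ and $B_\tau=E$.

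Let $s>\tau$. The set $B_{<s}=\bigcup_{r<s}B_r$ is linearly independent and lies in $A_{<s}$. If $s\notin S'$, put $B_s=\{m_s\}$.

If $s\in S'$, let $X_s$ consist of:

- the element $m_s$;
- the target at level $s$, if there is one;
- all products $bb'$ with $b\in B_r$ and $b'\in B_{r'}$, where $r,r'>0$ and $r+r'=s$.

The levels $r,r'$ here are smaller than $s$. By (1), $X_s\subseteq M_s$, and by (S2), $X_s$ is finite.

By (S3), $|B_{<s}|<\kappa$. On the other hand, $A_{<s}$ contains the $\kappa$ linearly independent elements $m_r^{-1}$, $r\in S$. So $\operatorname{span}B_{<s}$ has infinite codimension in $A_{<s}$.

Apply Lemma 3 with $W=A_{<s}$, $m=m_s$, $C=B_{<s}$, $c_0=1$ and $X=X_s$. Choose $n$ with $n+1\equiv\varepsilon(s)\pmod 2$, and put $B_s=\{e_0,\dots,e_n\}$. This completes the recursion.

Let $B=\bigcup_sB_s$, and let $P=P_\varepsilon$ be the set of nonnegative linear combinations of $B$.

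**Proposition 4.** *The set $B$ is a positive $F$-basis of $A$, and $P$ satisfies (2). Moreover:*

1. *$|B_s|\equiv\varepsilon(s)\pmod2$ for $s\in S'$.*
2. *For every $h\in H$ there is $w\in P\setminus\{0\}$ with $wh\in P$.*
3. *For $s\in S'$, there is an enumeration of $B_s$ with the following property. Every product $bb'$ with $b,b'\in B\setminus\{1\}$ and $d(b)+d(b')=s$ has strictly decreasing coordinates along $B_s$, and has a positive coordinate at $1$.*

*Proof.* The set $B$ is linearly independent, and $X_s\subseteq P$ for all $s\in S'$. If the spanning task of $x$ has level $s$, then $x=(m_s+x)-m_s\in P-P$. Hence $B$ is a basis.

A product of two elements of $B\setminus\{1\}$ lies in some $X_s$, so the basis is positive. Condition (2) holds because each element of $B\setminus\{1\}$ is monic of positive degree.

Statements 1 and 3 hold by construction. For statement 2 we may assume that $h$ is monic. Its multiplier task gives $m_rh\in P$ for some $r\in S'$, and $m_r\in X_r\subseteq P$. ∎

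## 4. Isomorphisms and automorphisms

**Proposition 5.** *Let $\sigma$ be a ring automorphism of $A$ with $\sigma P_\varepsilon=P_{\varepsilon'}$. Then $\varepsilon=\varepsilon'$. If $\sigma$ is $F$-linear, it is the identity.*

*Proof.* Write $B,P$ and $B',P'$ for the two bases and cones.

*Step 1: $\sigma$ matches the basis rays.* By Lemma 2, $\sigma(F_{>0})=F_{>0}$. The elements of $F_{>0}B$ are exactly those $x>0$ for which the interval $[0,x]$ is totally ordered, and similarly for $B'$. Hence there are a bijection $\pi:B\to B'$ and scalars $c_b\in F_{>0}$ with
$$\sigma(b)=c_b\,\pi(b).$$

*Step 2: $\pi$ preserves degrees.* Write $x\preceq y$ if $w(y-x)\in P$ for some $w\in P\setminus\{0\}$. The map $\sigma$ carries this relation to the corresponding relation for $P'$. We have
$$y-x\in H\quad\Longrightarrow\quad x\preceq y\ \text{ and }\ y\not\preceq x.\tag{3}$$
The first conclusion is Proposition 4(2). For the second, if $0\ne w\in P$, then $w(x-y)\in-H$ by (1), and $-H$ is disjoint from $P$.

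For $a,b\in B$ it follows that
$$d(a)<d(b)\iff ca\preceq c'b\ \text{ for all }c,c'\in F_{>0}.$$
Indeed, if $d(a)<d(b)$ then $c'b-ca\in H$, while if $d(a)\ge d(b)$ then $2a-b\in H$.

The same description holds for $B'$. Thus $d(a)<d(b)$ if and only if $d(\pi a)<d(\pi b)$. All layers are nonempty, so $\pi$ induces an order automorphism of $S$. Since $S$ is well ordered, this automorphism is the identity. Therefore $\pi(B_s)=B'_s$ for every $s$, and Proposition 4(1) gives $\varepsilon=\varepsilon'$.

From now on $B=B'$, and we assume that $\sigma$ is $F$-linear.

*Step 3: all $c_b$ equal $1$.* Let $a,b\in B_s$, and let $c>1$ in $F$. Then $cb-a\in H$, so $a\preceq cb$, and hence $c_a\pi(a)\preceq cc_b\pi(b)$. By (3) this forces $c_a\le cc_b$. As $c>1$ was arbitrary, $c_a\le c_b$. By symmetry, $c_b$ has a constant value $\chi_s$ on $B_s$.

Clearly $\chi_0=1$, and $\sigma$ preserves the coordinate at $1$ of every element. Let $s>0$ and $b\in B_s$. Since $B_s$ is finite, $\pi^n(b)=b$ for some $n\ge1$. Then $\sigma^n(b^2)=\chi_s^{2n}b^2$. The coordinate of $b^2$ at $1$ is nonzero by Proposition 4(3), so $\chi_s=1$. Thus $\sigma$ permutes each $B_s$.

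*Step 4: $\sigma$ is the identity.* Let $s\in S'$, and choose $b,b'\in B\setminus\{1\}$ with $d(b)+d(b')=s$. Both $bb'$ and $\sigma(bb')=\sigma(b)\sigma(b')$ have strictly decreasing coordinates along the enumeration of $B_s$. So $\sigma$ preserves that enumeration and fixes $B_s$ pointwise.

All other layers, except possibly $B_\tau$, are singletons. Hence $\sigma-\mathrm{id}$ has finite rank. The space $K_0=\{c\in K:\sigma c=c\}$ therefore has finite codimension in $K$, so it is infinite-dimensional. For any $x\in A$, the space
$$K_0(\sigma x-x)=(\sigma-\mathrm{id})(K_0x)$$
is finite-dimensional. Nonzero elements of $K_0$ are invertible, so this forces $\sigma x=x$. ∎

There are $2^\kappa$ functions $\varepsilon$. Propositions 4 and 5, together with Lemma 2, prove **Theorem C(b)**.

## 5. An explicit order for every non-algebraic extension

We prove Theorem C(a), without assuming $(*)$. Apply Section 2 with $I=\{t\}$, so that $\Gamma=\mathbb Q$ and $m_n=t^n$. Put
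$$O=\{x\in A:d(x)\le0\},\qquad R=F\oplus t^{-1}O\subseteq O,$$
$$U_0=F,\qquad U_n=t^nR=Ft^n\oplus t^{n-1}O\quad(n\ge1).$$
Here $O$ is an $F$-subalgebra, and the subspaces $U_n$ increase with union $A$.

Choose a basis $Y$ of a complement of $R$ in $O$, and a basis $Z$ of $t^{-1}O$. Put $Y_1=Y\cup Z$, and $Y_n=Y$ for $n\ge2$. Define
$$e_{n,y}=t^n+n^2t^{n-1}y\qquad(n\ge1,\ y\in Y_n).$$
Since $t^{n-1}O=U_{n-1}\oplus t^{n-1}\operatorname{span}Y_n$, we have
$$U_n=Ft^n\oplus U_{n-1}\oplus\bigoplus_{y\in Y_n}Fe_{n,y}.$$

Let $P_0=F_{\ge0}$. For $n\ge1$, let $P_n$ consist of the elements
$$at^n+u+\sum_y a_ye_{n,y}\qquad(a,a_y\in F,\ u\in U_{n-1})\tag{4}$$
such that all $a_y\ge0$, and either $a>0$, or $a=0$ and $u\in P_{n-1}$.

Thus $U_n$ is the direct product of a lexicographic extension of $U_{n-1}$ and a coordinatewise ordered space. By induction it is a vector lattice over $F$ containing $U_{n-1}$ as a sublattice. Hence $P=\bigcup_nP_n$ makes $A$ a vector lattice over $F$.

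It remains to prove $PP\subseteq P$. Put
$$\Delta=\Big\{\sum_{y\in Y}c_yy:\ c_y\ge0,\ \sum_y c_y\le1\Big\},$$
where all sums are finite. Let $x\in P\setminus F$, and let $n\ge1$ be least with $x\in U_n$. In (4) we then have $a+\sum a_y>0$. Dividing by this scalar shows that $x$ is a positive multiple of an element
$$t^n+t^{n-1}v,\qquad v\in n^2\Delta+R.\tag{5}$$

Take two elements of the form (5), with data $(n,v)$ and $(n',v')$, and put $k=n+n'$. Their product is
$$t^k+t^{k-1}(v+v'+t^{-1}vv').$$
Since $t^{-1}vv'\in R$, the bracket lies in $(n^2+n'^2)\Delta+R$. Also $t^{k-1}R=U_{k-1}$, because $k\ge2$. So the product equals
$$t^k+t^{k-1}\sum_{y\in Y} c_yy+u=\Big(1-\sum_y\frac{c_y}{k^2}\Big)t^k+u+\sum_y\frac{c_y}{k^2}\,e_{k,y},$$
where $u\in U_{k-1}$, $c_y\ge0$, and $\sum c_y\le n^2+n'^2<k^2$. The coefficient of $t^k$ on the right is strictly positive, so the product lies in $P_k$.

Hence $P$ is the cone of an $F$-lattice order. It satisfies (2) by (5), and Lemma 2 completes the proof of **Theorem C(a)**. ∎

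## 6. The algebraic obstruction

**Proposition 6.** *Let $F$ be a subfield of $\mathbb R$, and let $D$ be a division algebra that is algebraic over $F$. If $D$ has an $F$-lattice order, then $D$ embeds in $\mathbb R$ as an $F$-algebra.*

*Proof.* We do not assume $1>0$. Write $x^+=x\vee0$, $x^-=(-x)^+$ and $|x|=x^++x^-$. Expanding the product shows that $|xy|\le|x||y|$.

*A normed subalgebra.* Let $X\subseteq D$ be finite. Put
$$a=|1|+\sum_{x\in X}|x|,\qquad e=a+a^2+\dots+a^n,\qquad n=\dim_FF[a].$$
The positive elements $a,\dots,a^n$ span the field $F[a]$, so $e^2\le Ce$ for some $C\in F_{>0}$. Also $e\ge1$, so $e^2\ge e$. Consequently
$$G=\{x\in D:|x|\le ce\text{ for some }c\in F_{>0}\}$$
is a sublattice and a subalgebra containing $1$ and $X$. Being algebraic, it is a division algebra.

The real-valued seminorm $\|x\|=\inf\{c\in F_{>0}:|x|\le ce\}$ satisfies $\|e\|=1$ and $\|xy\|\le C\|x\|\|y\|$. Its kernel is a proper ideal of $G$, so it is a norm.

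The completion $\widehat G$ is a real Banach lattice in which $|z|\le\|z\|e$. Right multiplication by $e$ extends to a bounded positive operator $\rho$ on $\widehat G$. Left multiplications by elements of $G$ also extend, and they commute with $\rho$.

*Strong positivity.* We claim that
$$0<z\in\widehat G\quad\Longrightarrow\quad\rho(z)\ge\eta e\ \text{ for some real }\eta>0.\tag{6}$$
Choose a rational $\delta$ with $0<2\delta<\|z\|$, and $y\in G$ with $\|y-z\|<\delta$. Then $x=(y-\delta e)^+\in G$ satisfies $0\le x\le z\le x+2\delta e$, so $x\ne0$. We have $x^{-1}e\le ce$ for some $c\in F_{>0}$. Multiplying on the left by $x$ gives $e\le c\,xe\le c\rho(z)$, which proves (6).

*An eigenvalue.* The positive functionals $\varphi$ on $\widehat G$ with $\varphi(e)=1$ form a nonempty, convex, weak\*-compact set. Since $\varphi(e^2)\ge1$, the map $\varphi\mapsto(\varphi\circ\rho)/\varphi(e^2)$ is a continuous self-map of this set. The Schauder–Tychonoff fixed point theorem gives $\varphi$ and $r\ge1$ with $\varphi\circ\rho=r\varphi$. By (6), $\varphi(z)>0$ whenever $z>0$.

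The minimal polynomial of $e$ annihilates $\rho$. Factor it over $\mathbb R$ as $(\xi-r)^kg(\xi)$ with $g(r)\ne0$. Since $\varphi\circ g(\rho)=g(r)\varphi\ne0$, we have $g(\rho)\ne0$. Hence $N=\ker(\rho-r)$ is nonzero.

*The eigenspace is a line.* Let $z\in N$. Then $\rho(z^+)\ge rz^+$, and $\varphi$ vanishes on the difference. So $\rho(z^+)=rz^+$. If $z^+\ne0$, then (6) shows that $z^+$ dominates a positive multiple of $e$. As $z^+\wedge z^-=0$, this forces $z^-=0$.

Thus every nonzero element of $N$ is positive or negative. It follows that $\varphi$ is injective on $N$, so $\dim_{\mathbb R}N=1$.

*Conclusion.* Left multiplication on $N$ gives a unital $F$-algebra homomorphism $G\to\mathbb R$. It is injective because $G$ is a division algebra. Since $X$ was arbitrary, $D$ is commutative and every finite subextension of $D/F$ has an $F$-embedding in $\mathbb R$. These embeddings form an inverse system of nonempty finite sets. Its limit is nonempty and gives an embedding of $D$. ∎

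## 7. Proofs of the main results

**Proof of Theorem A.** Let $\Omega$ be an algebraic closure of $F_0(T')$, where $T'$ is a set of $\mathfrak c$ indeterminates, and fix $t'\in T'$. Both $\Omega$ and $\mathbb C$ are algebraically closed of transcendence degree $\mathfrak c$ over $\mathbb Q$. So there is an isomorphism $\Omega\to\mathbb C$ taking $t'$ to $t$. Let $F$ be the image of $F_0$. Then $t$ is transcendental over $F$ and $\operatorname{trdeg}(\mathbb C/F)=\mathfrak c$, so $(*)$ holds.

Apply Section 3 with $A=K=\mathbb C$ and $E=\{t+i,\,t-i\}$. This choice is allowed. Indeed, $2d(i)=d(-1)=0$, so $E\subseteq M_\tau$. Also $1,i,t$ are linearly independent over $F$, since $i\notin F$ and $t$ is transcendental over $F$.

Proposition 4 and Lemma 2 give properties 1 and 3. Property 4 follows by taking positive and negative coordinates in
$$i=\tfrac12(t+i)-\tfrac12(t-i).$$
Proposition 5 shows that the $2^{\mathfrak c}$ orders are pairwise non-isomorphic.

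Finally, an automorphism of one of these orders preserves $P^\times=F_{>0}$. It therefore restricts to an order automorphism of the Archimedean field $F$, which must be the identity. So it is $F$-linear, and Proposition 5 gives property 2. ∎

**Proof of Theorem B.** The implication $2\Rightarrow1$ is trivial.

Assume 1. Then $|1|>0$. In characteristic $p$ we would have $-|1|=(p-1)|1|\ge0$, so the characteristic is $0$. In a lattice-ordered abelian group, $nx\ge0$ with $n\ge1$ implies $x\ge0$ (see, for example, [BZ, Lemma 2.6]). The order is therefore a $\mathbb Q$-lattice order. If $K$ is algebraic over $\mathbb Q$, then so is $D$, and Proposition 6 embeds $D$ in $\mathbb R$. This proves 3.

Assume 3. If $K$ is not algebraic over $\mathbb Q$, apply Theorem C(b) with $F=\mathbb Q$ and $A=D$. Condition $(*)$ holds because an uncountable field has transcendence degree equal to its cardinality. We obtain $2^{|D|}$ pairwise non-isomorphic Archimedean lattice orders with $1>0$. There cannot be more, since cones are subsets of $D$. In the remaining case $D$ is a formally real algebraic extension of $\mathbb Q$. It embeds in $\mathbb R$ and inherits an Archimedean total order. ∎

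**Proof of Corollary D.** Sufficiency follows from Theorem C(a), or by restricting the order of $\mathbb R$. Necessity is Proposition 6. The only proper algebraic extension of $\mathbb R$ is $\mathbb C$. ∎

The following example shows that the two parts of Theorem C need different hypotheses.

**Proposition 7.** *The rational function field $\mathbb C(t)$, with its usual real algebra structure, has an $\mathbb R$-lattice order but no positive $\mathbb R$-basis.*

*Proof.* The order exists by Theorem C(a). Suppose that $B$ is a positive basis. Start with the supports of $1,i,t$ and repeatedly adjoin the supports of products. This gives a countable set $C\subseteq B$ whose span $A'$ is a subalgebra containing $\mathbb C[t]$. As an overring of a principal ideal domain in its fraction field, $A'$ is a localization of $\mathbb C[t]$.

Since $\mathbb C(t)$ has uncountable real dimension, there is $b\in B\setminus C$. The space $V=(A'b+A')/A'$ is a nonzero cyclic torsion $A'$-module, so it has finite real dimension. Its vectors with nonnegative coordinates relative to $B\setminus C$ form a nonzero closed pointed convex cone, invariant under multiplication by $C$.

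By the Perron–Frobenius theorem for cones [KR], a linear map preserving such a cone has an eigenvector in it. Passing repeatedly to eigenspaces, we find a common eigenvector for the commuting operators in $C$. Since $i\in\operatorname{span}_{\mathbb R}C$, multiplication by $i$ then has a real eigenvalue. This contradicts $i^2=-1$. ∎

Theorem C(a) and Proposition 6 decide the existence of an $F$-lattice order for every field extension $L/F$, except when $F$ is non-Archimedean and $L/F$ is algebraic. That relative case is not treated here and is not needed for Theorems A and B.

## References

[B] H. Bao, *Homology and topology of partially ordered fields*, arXiv:2611.06261.

[BP] G. Birkhoff and R. S. Pierce, *Lattice-ordered rings*, An. Acad. Brasil. Ci. 28 (1956), 41–69.

[BZ] H. Bao and Y. Zhang, *A lattice order on the complex field*, arXiv:2610.38300.

[EP] A. J. Engler and A. Prestel, *Valued Fields*, Springer, 2005.

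[He] Z. He, *The existence of the compatible lattice order on the complex field $\mathbb C$*, arXiv:2610.37155.

[KR] M. G. Krein and M. A. Rutman, *Linear operators leaving invariant a cone in a Banach space*, Uspekhi Mat. Nauk 3 (1948), no. 1, 3–95.

[S] N. Schwartz, *Lattice-ordered fields*, Order 3 (1986), 179–194.

[SY] N. Schwartz and Y. Yang, *Fields with directed partial orders*, J. Algebra 336 (2011), 342–348. The full criterion is Theorem 4 of their 2023 paper, as quoted in [He, §1]; see also [WYZZ, §1].

[W] R. R. Wilson, *Lattice orderings on the real field*, Pacific J. Math. 63 (1976), 571–577.

[WYZZ] W. Wang, R. Yuan, Y. Zhang and Y. Zhu, *Directed partial orders on the complex number field*, arXiv:2609.20494.
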